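\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Lag}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Cs}{{\mathcal C}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Act}{{\mathcal B}}
\newcommand{\loc}{{\rm loc}}

\begin{document}
\title[Parabolic motions and non-minimal configurations]{Parabolic motions asymptotic to non-minimal central configurations in the Newtonian $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maderna and Venturelli proved that any configuration of $N$ bodies in $\R^d$, $d\ge2$, is the starting point of an action minimizing parabolic motion asymptotic to any minimal central configuration. We replace minimality by a weaker explicit condition. This condition is also necessary when $d\ge N-1$, and when the central configuration does not span $\R^d$. For three bodies with arbitrary masses we prove that every central configuration is reached from every initial configuration by a collision-free parabolic motion, even when no such motion can be minimizing.
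\end{abstract}
\maketitle

\section{\bf Introduction}

Let $m_1,\dots,m_N$ be positive masses moving in $\R^d$, $d\ge 2$, according to
\begin{equation}\label{newton}
\ddot{\vec r}_i=\sum_{j\ne i}m_j\frac{\vec r_j-\vec r_i}{r_{ij}^3},\qquad r_{ij}=|\vec r_i-\vec r_j|,
\end{equation}
with center of mass at the origin. For a configuration $x=(\vec r_1,\dots,\vec r_N)$ put
$$
\|x\|^2=\sum_i m_i|\vec r_i|^2,\qquad U(x)=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad \tilde x=\frac{x}{\|x\|}.
$$
The critical points of $U$ on the sphere $\|x\|=1$ are the {\sl normalized central configurations}, and the absolute minima are called {\sl minimal}. A solution is {\sl parabolic} when $\dot x(t)\to0$ as $t\to+\infty$. Its normalized configuration then approaches the set of central configurations, and the solution is {\sl asymptotic to} $x_0$ when $\tilde x(t)\to x_0$. We ask which $x_0$ can be reached in this way from a prescribed initial position. The basic result is the following one.

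\begin{thm}[Maderna and Venturelli \cite{MV}]\label{thmMV}
Let $x_0$ be minimal. Every configuration $x_i$ is the initial position of a parabolic solution asymptotic to $x_0$, which has no collision for $t>0$ and minimizes the action on each compact interval.
\end{thm}

This theorem has been revisited through Busemann functions \cite{PS} and through a renormalized action \cite{PT}. It has been extended to other homogeneous potentials, with finer asymptotics \cite{BPT,Wu}, and completed by uniqueness statements \cite{YZ}. In all these results $x_0$ is minimal. Boscaggin, Dambrosio, Feltrin and Terracini \cite{BDFT} replace minimality by a strict spectral inequality, but their initial configuration has to lie far away in a narrow cone around $x_0$.

There is also a known obstruction. If the Hessian at $x_0$ is too negative, solutions asymptotic to $x_0$ are not minimizing \cite{BS,MMS}. For most masses this is the case of all three Euler configurations of the three-body problem.

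To state our result, we attach to a normalized central configuration $x_0$ the point
$$
c=\bigl(\tfrac92U(x_0)\bigr)^{1/3}x_0,\qquad\text{which is critical for}\qquad V(y)=U(y)+\tfrac19\|y\|^2 .
$$
Writing $a_{ij}$ for the mutual distances of $x_0$, we also define
$$
\kappa(x_0)=\frac1{U(x_0)}\ \max_{\|x\|=1}\ \sum_{i<j}m_im_j\frac{r_{ij}^2}{a_{ij}^3}\ \ge 1 .
$$
Up to the factor $U(x_0)$, this is the largest eigenvalue of the Wintner--Conley matrix.

\begin{mainthm}
Let $d\ge2$ and let $x_0$ be a normalized central configuration.
\begin{enumerate}
\item[(A)] Assume that
\begin{equation}\label{star}
V(y)+\tfrac1{72}\|y-c\|^2\ge V(c)\qquad\text{for every configuration } y .
\end{equation}
Then every configuration $x_i$ is the initial position of a parabolic solution asymptotic to $x_0$, which has no collision for $t>0$ and is a free time minimizer. Condition \eqref{star} holds if $x_0$ is minimal, and it also holds if $\kappa(x_0)\le 9/8$.
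\item[(B)] Assume that $d\ge N-1$, or that $x_0$ does not span $\R^d$. If some minimizing parabolic solution is asymptotic to $x_0$, then $\kappa(x_0)\le9/8$.
\item[(C)] Let $N=3$, with arbitrary masses and no assumption on $x_0$. Then every configuration $x_i$ is the initial position of a parabolic solution asymptotic to $x_0$, which has no collision for $t>0$.
\end{enumerate}
\end{mainthm}

In (A) and (C) the orientation of $x_0$ is prescribed, and $x_i$ may be a collision. When $d\ge N-1$, parts (A) and (B) determine exactly the central configurations for which the conclusion of Theorem \ref{thmMV} is true. They do the same for collinear configurations in any dimension, and for planar ones in space.

For every $N\ge3$, part (A) applies to configurations which are not even local minima, such as a regular polygon around a heavy body in $\R^3$ (see Section \ref{sec-min}). Their homothetic parabolic motions are free time minimizers. Hence the class of {\sl minimizing configurations} introduced in \cite{Mad} can be strictly larger than the class of minimal ones. For three bodies, the limit shapes of free time minimizers are exactly the Lagrange configurations and the Euler configurations with $\kappa\le9/8$, that is, the non-spiraling ones. Moeckel, Montgomery and S\'anchez Morgado \cite{MMS} asked for this classification, and obtained it for the masses such that all three Euler configurations are spiraling.

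Parts (A) and (B) are proved in Section \ref{sec-min}. We minimize a renormalized action, as in \cite{PT}, and we keep the remainder in Hardy's inequality, which allows us to reach the critical constant. For minimal configurations, a global quadratic bound of the type \eqref{star} is used in \cite{Wu}. The same mechanism is familiar for travelling fronts of KPP type \cite{LMN}. Convexity of $U$ in the squared mutual distances was used by Chenciner and F\'ejoz \cite{CF} to study the minimality of relative equilibria. Part (B) is the second variation argument of \cite{BS,MMS}; what is new is that it is the only obstruction.

Part (C) takes up Sections \ref{sec-euler} to \ref{sec-lagr}. The solution first follows a minimizer towards an equilateral triangle. It keeps almost that shape for a long time, and then follows a heteroclinic orbit to the Euler configuration. The minimizers may be degenerate and the heteroclinic orbit may be non-transverse, so we join them by means of the Conley index. Connections between Lagrange and Euler rest points of McGehee's flow \cite{McG}, and their topological transversality, go back to Moeckel \cite{Mo1,Mo2}. The Appendix contains a proof of the precise statement that we need.

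We leave two questions open.

\smallskip\noindent{\bf Question 1.} Does (C) hold for $N\ge4$?

\smallskip\noindent{\bf Question 2.} If $d<N-1$ and $x_0$ spans $\R^d$, what is the exact condition for the conclusion of (A)?

\section{\bf Variational setting}\label{sec-setting}

Let $\X$ be the space of configurations with center of mass at the origin, and let $n=d(N-1)$ be its dimension. Gradients and Hessians refer to the scalar product $x\cdot y$ of the norm $\|\ \|$, so that \eqref{newton} reads $\ddot x=\nabla U(x)$. Let $\X_1$ be the same space for $d=1$. For a collision-free $a\in\X$ with mutual distances $a_{ij}$, the Wintner--Conley operator
$$
(Q_a\eta)_i=\sum_{j\ne i}m_j\frac{\eta_i-\eta_j}{a_{ij}^3}
$$
is symmetric on $\X_1$. It acts on $\X$ coordinate by coordinate, and
$$
\nabla U(a)=-Q_aa,\qquad x\cdot Q_ax=\sum_{i<j}m_im_j\frac{r_{ij}^2}{a_{ij}^3}.
$$
Thus $Q_cc=\frac29c$, and the largest eigenvalue of $Q_c$ is $\frac29\kappa(x_0)$.

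The action of an absolutely continuous path is $\int L\,dt$, where $L=\frac12\|\dot x\|^2+U(x)$. A path is {\sl minimizing} if each of its compact pieces has least action among paths with the same ends and the same duration. It is a {\sl free time minimizer} if this remains true when the duration is free. Any two configurations are joined, in any positive time, by a minimizer of finite action \cite{MV}. We shall use the following theorem.

\begin{thm}[Marchal \cite{Mar}; see \cite{Ch,FT}]\label{marchal}
If $d\ge2$, a minimizer has no collision in the interior of its time interval, and therefore solves \eqref{newton} there.
\end{thm}

We work with the variables $\tau=\log t$ and $y=t^{-2/3}x$, a prime denoting $d/d\tau$. Newton's equations become
\begin{equation}\label{damped}
y''+\tfrac13y'=\nabla V(y),
\end{equation}
and
$$
L\,dt=e^{\tau/3}\bigl(\tfrac12\|y'\|^2+V(y)\bigr)d\tau+d\bigl(\tfrac13e^{\tau/3}\|y\|^2\bigr).
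$$
Hence minimizers of the action correspond to minimizers, with fixed ends, of
$$
\Act(y)=\int e^{\tau/3}\bigl(\tfrac12\|y'\|^2+V(y)\bigr)d\tau .
$$
By \cite[Proposition 4 and Lemma 5]{MV}, a solution is parabolic and asymptotic to $x_0$ if and only if $x(t)=c\,t^{2/3}+o(t^{2/3})$. Since time can be translated by one unit, {\sl our problem is to solve \eqref{damped} for $\tau>0$, with $y(0)=x_i$ and $y(\tau)\to c$.}

\section{\bf Construction of minimizing solutions}\label{sec-min}

Put $P(y)=V(y)-V(c)+\frac1{72}\|y-c\|^2$, so that \eqref{star} means $P\ge0$.

\begin{lem}\label{convex}
For every $y\in\X$ we have $P(y)\ge\bigl(\frac18-\frac19\kappa(x_0)\bigr)\|y-c\|^2$. Moreover, $x_0$ is minimal if and only if $P(y)\ge\frac1{72}\|y-c\|^2$ for every $y$.
\end{lem}

\begin{proof}
Convexity of $s\mapsto s^{-1/2}$ gives $\frac1r\ge\frac1a-\frac{r^2-a^2}{2a^3}$. Apply this to each pair of bodies, and write $y=c+\eta$. We obtain
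$$
U(y)\ge U(c)-\tfrac12\,(y\cdot Q_cy-c\cdot Q_cc)=U(c)-\tfrac29\,c\cdot\eta-\tfrac12\,\eta\cdot Q_c\eta .
$$
Therefore $V(y)-V(c)\ge\frac19(1-\kappa(x_0))\|\eta\|^2$, and $\frac19+\frac1{72}=\frac18$ gives the first claim. The minimum of $V$ on the ray through $y$ is a constant multiple of $U(\tilde y)^{2/3}$. So $x_0$ is minimal exactly when $c$ is an absolute minimum of $V$, which is the second claim.
\end{proof}

To a path $y$ we associate $\zeta=e^{\tau/6}(y-c)$. Since $e^{\tau/6}y'=\zeta'-\frac16\zeta$, we have
\begin{equation}\label{hardy}
e^{\tau/3}\bigl(\tfrac12\|y'\|^2+V(y)-V(c)\bigr)=\tfrac12\|\zeta'\|^2+e^{\tau/3}P(y)-\tfrac1{12}\bigl(\|\zeta\|^2\bigr)' .
\end{equation}

\begin{proof}[Proof of part {\rm (A)}]
The last sentence of (A) follows from Lemma \ref{convex}. Assume $P\ge0$. On locally absolutely continuous paths $y:[0,+\infty)\to\X$ with $y(0)=x_i$, define
\begin{equation}\label{J}
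J(y)=\int_0^{+\infty}\Bigl(\tfrac12\|\zeta'\|^2+e^{\tau/3}P(y)\Bigr)d\tau\in[0,+\infty].
\end{equation}
A path which reaches $c$ with finite action and then stays there has finite $J$. Along a minimizing sequence, $\zeta(0)$ is fixed and $\zeta'$ is bounded in $L^2$. So a subsequence converges locally uniformly, with weak convergence of $\zeta'$. By weak lower semicontinuity of the norm and Fatou's lemma, the limit $y$ minimizes $J$.

By \eqref{hardy}, $y$ minimizes $\Act$ on each compact interval. By Theorem \ref{marchal}, it is a collision-free solution for $\tau>0$. The Cauchy--Schwarz inequality gives
$$
\|y(\tau)-c\|\le e^{-\tau/6}\Bigl(\|x_i-c\|+\sqrt{2J(y)\tau}\Bigr)\longrightarrow0 .
$$
Thus $x(t)=t^{2/3}y(\log t)$, $t\ge1$, is minimizing, parabolic and asymptotic to $x_0$.

Suppose that a piece $x|_{[a,b]}$ could be replaced by a path with the same ends, smaller action and duration $b-a+\ell$. Make this replacement, and reparametrize $x|_{[T,2T]}$ linearly so that it lasts $T-\ell$. The second operation changes the action by $O(1/T)\int_T^{2T}L\,dt$, which tends to $0$ because $L\to0$ along $x$. For large $T$ this contradicts the minimality of $x|_{[a,2T]}$. Hence $x$ is a free time minimizer.
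\end{proof}

\begin{proof}[Proof of part {\rm (B)}]
If $x_0$ spans $\R^d$ and $d\ge N-1$, then $d=N-1$ and the coordinates of $c$ form a basis of $\X_1$. Since $Q_cc=\frac29c$, we get $\kappa(x_0)=1$.

Otherwise, choose a direction of $\R^d$ orthogonal to all the position vectors of $c$. Let $\eta\in\X$ be a unit eigenvector of $Q_c$ for the eigenvalue $\frac29\kappa(x_0)$, with all its bodies in this direction. Then $D^2U(c)(\eta,\eta)=-\frac29\kappa(x_0)$. Let $x(t)=c\,t^{2/3}+o(t^{2/3})$ be minimizing and let $\varphi\in C_c^\infty(0,+\infty)$. The second variation of the action in the direction $\varphi(t/T)\eta$ is nonnegative. Multiplying it by $T$ and letting $T\to+\infty$, we find
$$
\int_0^{+\infty}\Bigl(\dot\varphi^2-\frac{2\kappa(x_0)}{9}\,\frac{\varphi^2}{t^2}\Bigr)dt\ge0 .
$$
The best constant in Hardy's inequality is $1/4$, so $\kappa(x_0)\le9/8$.
\end{proof}

Under \eqref{star}, the constant path $y=c$ minimizes $J$ for $x_i=c$. By the proof of (A) and scaling, the homothetic motion $c\,t^{2/3}$ is then a free time minimizer.

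\smallskip\noindent{\bf Examples.} Let $a$ consist of $N-1\ge2$ unit masses forming a regular polygon of radius one, with a mass $m_0$ at the center. Then $U(a)/\|a\|^2\ge m_0$. By Lagrange's identity $\sum m_im_jr_{ij}^2=(\sum m_i)\|x\|^2$, the pairs containing the central body contribute at most $(m_0+N-1)\|x\|^2$ to $x\cdot Q_ax$. The other pairs contribute at most $C_N\|x\|^2$, with $C_N$ independent of $m_0$. Hence
$$
\kappa(\tilde a)\le1+(N-1+C_N)/m_0,
$$
and (A) applies when $m_0$ is large. For $N\ge4$, a planar central configuration is never a local minimum in $\R^3$ \cite{Mo3}. For $N=3$ we obtain an Euler configuration, which is a saddle already in the plane. In that case $\kappa=(m_0+2)/(m_0+\frac14)$, and the condition is $m_0\ge55/4$.

\section{\bf Solutions asymptotic to an Euler configuration}\label{sec-euler}

From now on $N=3$, so $n=2d$. A {\sl state} is a pair $(y,y')$ with $y$ collision-free. Let $\Phi_\tau$ be the local flow of \eqref{damped} on states. It multiplies the canonical symplectic form $\omega$ and the angular momentum by $e^{-\tau/3}$. It multiplies the rescaled energy
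$$
H(y,y')=\tfrac12\|y'+\tfrac23y\|^2-U(y)
$$
by $e^{2\tau/3}$.

The equilibria are the states $(c,0)$ with $\nabla V(c)=0$. An orthonormal basis of eigenvectors $\eta$ of $D^2V(c)$ splits the linearized flow into $\omega$-orthogonal symplectic planes $\R\eta\times\R\eta$. If $\eta$ has eigenvalue $\lambda$, the exponents in its plane are the roots of
\begin{equation}\label{exponents}
\rho^2+\tfrac13\rho=\lambda,
\end{equation}
with eigenvectors $(\eta,\rho\eta)$. If $\lambda\ge0$, one root is $\le-\frac13$ and the other is $\ge0$. If $\lambda<0$, both have real part in $(-\frac13,0)$. For $\eta=c$ we have $\lambda=\frac23$, the roots are $\frac23$ and $-1$, and $dH(c,\frac23c)\neq0$.

Let $W^s(c)$ and $W^u(c)$ be the sets of states whose orbit tends exponentially to $(c,0)$, without collision, as $\tau\to+\infty$ and $\tau\to-\infty$ respectively. By the stable manifold theorem they are immersed manifolds, tangent to the spectral subspaces with $\operatorname{Re}\rho<0$ and $\operatorname{Re}\rho>0$. The function $H$ vanishes on $W^s(c)$.

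If $M$ is the total mass, then
$$
V=\sum_{i<j}m_im_j\Bigl(\frac1{r_{ij}}+\frac{r_{ij}^2}{9M}\Bigr).
$$
So $V$ attains its minimum on the set $\Lag$ of equilateral triangles of side $(9M/2)^{1/3}$, which is an orbit of $O(d)$. The three sides have independent differentials at $c\in\Lag$. Hence $D^2V(c)\ge0$, with kernel $T_c\Lag$. By \eqref{exponents} and symmetry, both $W^s(c)$ and
$$
W^u=\bigcup_{c'\in\Lag}W^u(c')
$$
have dimension $n$, and their local pieces at $(c,0)$ are smooth graphs over a neighborhood of $c$ in $\X$. Near a given point, $W^u$ will always mean the sheet obtained by flowing such a local piece.

\begin{defi}
An $n$-dimensional manifold of states $\Lambda$ {\rm crosses} $W^u$ at $z_0$ if $z_0$ is an isolated point of $\Lambda\cap W^u$ with nonzero local intersection number.
\end{defi}

Part (C) rests on the next two theorems.

\begin{thm}\label{gluing}
Let $\Lambda$ be a Lagrangian submanifold which crosses $W^u$. For every $x_i\ne0$ there is a solution $y:[0,\tau_1]\to\X$ of \eqref{damped}, without collision for $\tau>0$, such that $y(0)=x_i$ and $(y,y')(\tau_1)\in\Lambda$.
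\end{thm}

\begin{thm}\label{lagrangian}
Let $c_E$ be a collinear critical point of $V$. Then $W^s(c_E)$ contains a Lagrangian submanifold which crosses $W^u$.
\end{thm}

\begin{proof}[Proof of part {\rm (C)}]
A central configuration of three bodies is equilateral or collinear. The equilateral ones are minimal, and (A) applies. Let $x_0$ be collinear, and let $c_E$ be the corresponding critical point of $V$. If $x_i\ne0$, Theorems \ref{gluing} and \ref{lagrangian} give a solution of \eqref{damped} which starts at $x_i$ and enters $W^s(c_E)$, as required. If $x_i=0$, take an orbit $y$ in $W^u\cap W^s(c_E)$. Then $x(t)=t^{2/3}y(\log t)$ is a collision-free solution for $t>0$. It tends to $0$ as $t\to0$, and it is parabolic and asymptotic to $x_0$.
\end{proof}

\section{\bf Proof of Theorem \ref{gluing}}\label{sec-gluing}

Let $z_0$ be the crossing point, and let $c\in\Lag$ be such that $z_0\in W^u(c)$. We begin with the solutions which spend a long time near $c$.

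Cut off the remainder of the second order Taylor expansion of $V$ at $c$. For small $\delta>0$ this gives a smooth function $\hat V$ on $\X$, equal to $V$ on the ball $B(c,\delta)$, whose Hessian is bounded and everywhere $\ge-\frac1{72}$. Suppose that
$$
y''+\tfrac13y'=\nabla\hat V(y),\qquad \bar y''+\tfrac13\bar y'=\nabla\hat V(\bar y)+R .
$$
Then $w=e^{\tau/6}(y-\bar y)$ satisfies
\begin{equation}\label{eqw}
w''=\bigl(\tfrac1{36}+A(\tau)\bigr)w-e^{\tau/6}R,
\end{equation}
where $A(\tau)$ is an average of Hessians of $\hat V$. At an interior maximum of $\|w\|$ we have $w\cdot w''\le0$, so at such a point
\begin{equation}\label{maxp}
\|w\|\le72\,e^{\tau/6}\|R\| .
\end{equation}

Let $B$ be a small closed ball centered at $c$. For $q\in B$, let $y^u$ be the solution in the local piece of $W^u$ with $y^u(0)=q$. Denote by $\xi^u(q)$ its velocity at $\tau=0$, and by $\pi(q)\in\Lag$ its limit at $-\infty$. For $p\in B$ and $c'\in\pi(B)$, let $y^s$ be the solution in $W^s_\loc(c')$ with $y^s(0)=p$. Denote by $\xi^s(p,c')$ its velocity at $\tau=0$. These maps are smooth. If $B$ is small enough, there is $\mu>0$ such that, with $c'=\pi(q)$ and $\tau\ge0$,
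\begin{equation}\label{decay}
\|c'-c\|\le\tfrac\delta4,\qquad\|y^s(\tau)-c'\|\le\tfrac\delta4e^{-\tau/4},\qquad\|y^u(-\tau)-c'\|\le\tfrac\delta4e^{-\mu\tau}.
\end{equation}
The velocities decay at the same rates, and the derivatives of $y^s$ and $(y^s)'$ with respect to $p$ are $O(e^{-\tau/4})$.

\begin{lem}\label{passage}
For large $S$ there is a smooth function $G_S$ on $B\times B$ with the following property. For all $p,q\in B$ there is a collision-free solution $y$ of \eqref{damped} on $[0,S]$, joining $p$ to $q$, such that
$$
\nabla_pG_S=-y'(0),\qquad\nabla_qG_S=e^{S/3}y'(S).
$$
As $S\to+\infty$, we have $y'(0)\to\xi^s(p,\pi(q))$ and $y'(S)\to\xi^u(q)$, uniformly on $B\times B$.
\end{lem}

\begin{proof}
Replace $V$ by $\hat V$ in $\Act$. By \eqref{hardy}, the resulting functional is uniformly convex on the $H^1$ paths joining $p$ to $q$ on $[0,S]$. It has a unique minimizer $y$, which is nondegenerate and so depends smoothly on $(p,q)$. Let $G_S(p,q)$ be the minimum value. The first variation formula gives the stated gradients.

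We compare $y$ with $\bar y(\tau)=y^s(\tau)+y^u(\tau-S)-c'$, where $c'=\pi(q)$. By \eqref{decay}, $\|\bar y-c\|\le\frac34\delta$. Since $\nabla V(c')=0$, the error $R$ is a mixed second difference of $\nabla V$, so
$$
\|R\|\le C\|y^s(\tau)-c'\|\,\|y^u(\tau-S)-c'\|,\qquad e^{\tau/6}\|R\|\le C'e^{-\tau/12}e^{-\mu(S-\tau)} .
$$
The last quantity tends to $0$ uniformly on $[0,S]$. Also $w(0)=O(e^{-\mu S})$ and $w(S)=O(e^{-S/12})$. By \eqref{maxp}, $w\to0$ uniformly. By \eqref{eqw} the same holds for $w''$, and hence for $w'$. Thus $y-\bar y\to0$ in $C^1$, uniformly in $p$ and $q$. This gives the two limits. It also shows that, for large $S$, the path $y$ stays in $B(c,\delta)$ and solves \eqref{damped}.
\end{proof}

In particular $\xi^u$ is a uniform limit of gradients, so $\xi^u=\nabla u$ for a smooth function $u$ on $B$. The same argument applies at every point of $\Lag$, so $W^u$ is Lagrangian.

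We turn to the first part of the motion. For $T\ge2$, let $f(p)$ be the minimum of $\Act$ over the paths joining $x_i$ to $p$ on $[0,T]$.

\begin{lem}\label{smooth}
Let $y:[0,+\infty)\to\X$ be minimizing, with $y(0)=x_i\ne0$. Then $f$ is smooth near $p_0=y(T)$. For $p$ near $p_0$, a minimizer $y_p$ realizing $f(p)$ satisfies $e^{T/3}y_p'(T)=\nabla f(p)$.
\end{lem}

\begin{proof}
Any minimizer ending at $p_0$, continued by $y$, is minimizing and hence is a solution for $\tau>0$. So it coincides with $y$. Modifying $y$ on $[T-1,T]$ shows that $\limsup_{p\to p_0}f(p)\le f(p_0)$. By Ascoli's theorem and lower semicontinuity, $y_p\to y$ uniformly as $p\to p_0$, however the minimizers $y_p$ are chosen. By \eqref{damped}, the convergence is $C^1$ on $[T-1,T]$.

Put $\xi(p)=e^{T/3}y_p'(T)$. Adding an affine term to $y_p$ on $[T-1,T]$, we get
\begin{equation}\label{upper}
f(p+\eta)\le f(p)+\xi(p)\cdot\eta+C\|\eta\|^2
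\end{equation}
for $p$ near $p_0$ and $\eta$ small. Doing the same to $y$ on $[T,T+1]$, and using its minimality on $[0,T+1]$, we get
$$
f(p_0+\eta)\ge f(p_0)+\xi(p_0)\cdot\eta-C\|\eta\|^2 .
$$
Bound $f(p+\eta)$ from below by this inequality, and from above by \eqref{upper} at $p$ and then at $p_0$. The result is $(\xi(p_0)-\xi(p))\cdot\eta\le3C(\|p-p_0\|^2+\|\eta\|^2)$. Taking $\|\eta\|=\|p-p_0\|$ gives
\begin{equation}\label{lip}
\|\xi(p)-\xi(p_0)\|\le6C\|p-p_0\| .
\end{equation}

The states $(p,y_p'(T))$, for $p$ near $p_0$, lie on a smooth manifold $\mathcal F$ of dimension $n$. If $x_i$ is collision-free, $\mathcal F$ is the image by $\Phi_T$ of a neighborhood of $(x_i,y'(0))$ in $\{x_i\}\times\X$. If $x_i$ is a binary collision, we use the regularization of \cite[\S\S7--8]{SM}, whose formulas are valid in any dimension, with time and energy as additional variables. The regularized collision states with position $x_i$ at $t=1$ are parametrized by the direction of ejection, the energy, and the velocity of the third body. They form a manifold of dimension $(d-1)+1+d=n$, to which the regularized vector field is nowhere tangent. We obtain $\mathcal F$ by carrying a neighborhood of the initial state of $y$ in this manifold to the transverse section $t=e^T$. In both cases, continuity of the backward flow shows that $(p,y_p'(T))\in\mathcal F$.

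By \eqref{lip}, the tangent space of $\mathcal F$ at $(p_0,y'(T))$ projects onto $\X$. So $\mathcal F$ is locally a graph, and $\xi$ is smooth. Finally \eqref{upper}, used at $p$ and at $p+\eta$, gives $\nabla f=\xi$.
\end{proof}

\begin{lem}\label{attractor}
There are $T\ge2$ and a nonempty compact domain $\K\subset\operatorname{int}B$ with smooth boundary, such that the conclusions of Lemma \ref{smooth} hold near $\K$, and the vector field $e^{-T/3}\nabla f(p)-\xi^s(p,c)$ points strictly outwards along $\partial\K$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the set of minimizers of the functional \eqref{J} associated with $x_i$ and $c$. By the proof of (A), it is nonempty and compact for locally uniform convergence. By Lemma \ref{convex}, $J(y)\ge\int(\frac12\|\zeta'\|^2+\frac1{72}\|\zeta\|^2)$. So for $y\in\Gamma$ the function $\zeta$ tends to $0$ at infinity, and it is bounded independently of $y$. Choose $T$ such that $y(\tau)\in\operatorname{int}B$ for all $y\in\Gamma$ and $\tau\ge T$. The set $K=\{y(T):y\in\Gamma\}$ is compact, and Lemma \ref{smooth} applies at each of its points.

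For $p\in B$, let $y^s_p$ be the solution in $W^s_\loc(c)$ starting at $p$, and put
$$
F(p)=e^{-T/3}f(p)+\int_0^{+\infty}e^{\tau/3}\bigl(\tfrac12\|(y_p^s)'\|^2+V(y_p^s)-V(c)\bigr)d\tau .
$$
The decay estimates allow us to differentiate under the integral sign and to integrate by parts. Near $K$ this gives $\nabla F=e^{-T/3}\nabla f-\xi^s(\cdot,c)$. In particular $F$ is smooth there.

Consider the path made of $y_p$ followed by $y_p^s(\cdot-T)$. By \eqref{hardy}, the value of $J$ on it is $e^{T/3}F(p)$ plus a constant independent of $p$. Every $y\in\Gamma$ is a path of this kind. Indeed, with $p=y(T)$, the function $e^{\tau/6}(y(\tau)-y_p^s(\tau-T))$ vanishes at $T$ and at $+\infty$, so it vanishes identically by \eqref{maxp}. It follows that $K$ is exactly the set of minimum points of $F$ on $B$. By Sard's theorem, $F$ has regular values arbitrarily close to its minimum in a neighborhood of $K$. We take for $\K$ the corresponding sublevel set in this neighborhood.
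\end{proof}

We shall use the following properties of the rational homology Conley index of an isolating neighborhood \cite{Co,McC}. It does not change along a deformation of the vector field for which the neighborhood remains isolating, and being isolating is stable under $C^0$-small perturbations. It obeys the K\"unneth formula for products. It vanishes if the neighborhood contains no complete orbit. Its Euler characteristic is, up to sign, the degree of the vector field.

\begin{proof}[Proof of Theorem \ref{gluing}]
We may replace $\Lambda$ and $z_0$ by their images under the backward flow. Thus we can assume that $z_0=(q_0,\xi^u(q_0))$, with $q_0\in\operatorname{int}B$ and $\pi(q_0)=c$. The focal times of a Lagrangian submanifold along an extremal of $\Act$ are isolated, by the Legendre condition. So we can also assume that, near $z_0$, the manifold $\Lambda$ is the graph of a gradient $\nabla h$. The crossing hypothesis now says that $q_0$ is an isolated zero of $\nabla(u-h)$, with nonzero degree.

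Let $D$ be a small closed ball centered at $q_0$ and containing no other zero. On $\K\times D$ consider
$$
e^{-T/3}f(p)+G_S(p,q)-e^{S/3}h(q).
$$
With $y$ as in Lemma \ref{passage}, the gradient of this function for the metric $\|dp\|^2+e^{S/3}\|dq\|^2$ is
$$
X_S(p,q)=\bigl(e^{-T/3}\nabla f(p)-y'(0),\ y'(S)-\nabla h(q)\bigr).
$$
At a zero of $X_S$, the minimizer $y_p$ and the solution $y(\cdot-T)$ have the same position and velocity at time $T$, and the state at time $T+S$ belongs to $\Lambda$. So it suffices to find a zero.

For $\theta\in[0,1]$ put
$$
Y_\theta(p,q)=\Bigl(e^{-T/3}\nabla f(p)-\xi^s\bigl(p,\pi(q_0+\theta(q-q_0))\bigr),\ \nabla(u-h)(q)\Bigr).
$$
If $D$ is small, the first component points strictly outwards along $\partial\K\times D$, by Lemma \ref{attractor}. So a complete orbit of $-Y_\theta$ in $\K\times D$ cannot touch $\partial\K\times D$. Its second component is a complete gradient line of $u-h$ in $D$, hence it is constant and equal to $q_0$. Thus $\K\times D$ is isolating for every $\theta$.

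The field $-Y_0$ is a product. The index of the first factor is $H_*(\K;\mathbb Q)\ne0$, and the index of the second has nonzero Euler characteristic. Therefore $-Y_0$ and $-Y_1$ have nonzero index. By Lemma \ref{passage}, $X_S\to Y_1$ uniformly as $S\to+\infty$. Hence, for large $S$, the field $-X_S$ has a complete orbit in the compact set $\K\times D$. Being a gradient, it has a zero there.
\end{proof}

\section{\bf Proof of Theorem \ref{lagrangian}}\label{sec-lagr}

Number the bodies so that the second one lies between the others in $c_E$. Choose an orthonormal basis $e_1,\dots,e_d$ such that $c_E$ lies on the axis $\R e_1$. We have $\kappa=\kappa(\tilde c_E)>1$, since otherwise $\tilde c_E$ would be minimal by Lemma \ref{convex}. The Hessian of $U$ at $c_E$ equals $2Q_{c_E}$ along the axis and $-Q_{c_E}$ in the orthogonal directions. So the eigenvalues of $D^2V(c_E)$ are
\begin{equation}\label{eulerspec}
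\tfrac23,\ \ \tfrac29(1+2\kappa)\quad\text{(simple)},\qquad 0,\ \ \tfrac29(1-\kappa)<0\quad\text{(each $d-1$ times)}.
\end{equation}
By \eqref{exponents}, $\Cs=W^s_\loc(c_E)$ has codimension $d+1$. Its images under the rotations close to the identity fill a manifold $\Ss$ of codimension $2$, contained in $\{H=0\}$. Near $(c_E,0)$ we write
$$
\Ss=\{H=0,\ \Psi=0\},\qquad\Cs=\{H=0,\ \Psi=0,\ \Theta=0\},
$$
where $(H,\Psi,\Theta)$ is a submersion to $\R\times\R\times\R^{d-1}$. On $\Ss$, the function $\Theta$ is the direction of the limit axis, read in a chart of the unit sphere centered at $e_1$.

Let $\M$ be the quotient by $SO(2)$ of the set of states in the plane $\R e_1\oplus\R e_2$ with zero energy and zero angular momentum. It is an analytic manifold of dimension $5$, on which $\Phi_\tau$ has five equilibria. Their exponents are those of the planar problem, except for $\frac23$, $-\frac13$ and $0$, which correspond to energy, angular momentum and rotation. So they are all hyperbolic. The two Lagrange equilibria have unstable manifolds of dimension $2$. The three Euler equilibria have unstable manifolds of dimension $1$, made of collinear motions. We call $E_j$ the Euler equilibrium with body $j$ in the middle. The next proposition is proved in the Appendix.

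\begin{prop}\label{connection}
Arbitrarily close to $E_2$ there is a smooth arc $\psi\mapsto m(\psi)$ in the unstable manifold of a Lagrange equilibrium of $\M$, transverse to the flow, which meets the hypersurface $W^s_\loc(E_2)$ only at $\psi=0$ and passes there from one side to the other.
\end{prop}

Here, as before, unstable manifolds refer to the flow on collision-free states.

If an orbit converges exponentially in $\M$, then $y'$ decays exponentially, so the lifts of the orbit converge exponentially too. We can therefore lift $m(\psi)$ to an arc $z(\psi)$ of planar states in $W^u$, with $z_0=z(0)\in\Cs$ close to $(c_E,0)$. The unstable direction of $E_2$ is not tangent to $\Ss$. Hence, on planar states of zero energy and angular momentum, $\Psi=0$ is a regular equation of the preimage of $W^s_\loc(E_2)$. Changing the sign of $\Psi$ if necessary, $\Psi(z(\psi))$ has the sign of $\psi$.

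Let $g$ range over the linear isometries of the plane into $\R^d$ which are close to the inclusion. They form a manifold of dimension $2d-3$. The map
$$
(\psi,\tau,g)\longmapsto g\,\Phi_\tau(z(\psi))
$$
is an immersion, because $m$ is transverse to the flow and the motion through $z_0$ is not collinear. On the other hand, $H$ is a submersion on $W^u$: this is true near $\Lag$ because $dH(c,\frac23c)\ne0$, and it is preserved by the flow. Counting dimensions, $(\psi,\tau,g)$ are local coordinates on $W^u\cap\{H=0\}$ near $z_0$. Since $\Ss$ is locally invariant under the flow and under rotations,
\begin{equation}\label{sign}
\Psi\ \text{has the sign of}\ \psi\ \text{on}\ W^u\cap\{H=0\}.
\end{equation}
On $\{H=\psi=0\}$, the function $\Theta$ is the coordinate of $ge_1$, so it is a submersion. Its zero set is
$$
Z=W^u\cap\Cs=\{g\,\Phi_\tau(z_0):\ ge_1=e_1\},\qquad\dim Z=d-1 .
$$

\begin{lem}\label{coisotropic}
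The manifold $\Cs$ is coisotropic, and $T_{z_0}Z$ meets the symplectic orthogonal $(T_{z_0}\Cs)^\omega$ only at $0$.
\end{lem}

\begin{proof}
We use the following elementary fact. Let $\xi'=A(\tau)\xi$ be a linear system with $A(\tau)\to A_\infty$. Let $F(\tau)$ be a family of subspaces which is transported by the system and converges to an $A_\infty$-invariant subspace $F_\infty$. Then the exponential growth rates of the nonzero solutions in $F(\tau)$ lie between the least and the greatest real part of the spectrum of $A_\infty|_{F_\infty}$. Indeed, the orthogonal projections of these solutions on $F_\infty$ solve a system whose matrix tends to $A_\infty|_{F_\infty}$, and Gronwall's lemma applies in adapted norms.

Call a function {\sl fast} if it is $O(e^{(-1/3+\epsilon)\tau})$ for every $\epsilon>0$. Along an orbit in $\Cs$, the spaces $(T\Cs)^\omega$ are transported by the linearized flow. By \eqref{exponents} and \eqref{eulerspec}, they converge to the sum of the eigenspaces with $\rho\le-\frac13$. So the linearized solutions issued from $(T\Cs)^\omega$ are fast. The symplectic product of two of them is $O(e^{(-2/3+\epsilon)\tau})$, and it is also a constant multiple of $e^{-\tau/3}$. Hence it is zero. Thus $(T\Cs)^\omega$ is isotropic, which is the first claim.

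Let $y=y_1e_1+y_2e_2$ be the solution through $z_0$, with $y_1,y_2\in\X_1$. We have $y_1\to c_E$ and $y_2\to0$, but $y_2\not\equiv0$. Both coordinates solve
$$
\eta''+\tfrac13\eta'=\bigl(\tfrac29-Q_{y(\tau)}\bigr)\eta .
$$
This system transports the hyperplanes $\{y_1\cdot\eta'-y_1'\cdot\eta=0\}$, which contain $(y_2,y_2')$ because the angular momentum is zero. They converge to $\{c_E\cdot\eta'=0\}$, on which all the limit exponents have real part greater than $-\frac13$. So $(y_2,y_2')$ is not fast. Neither is $y_2'$ alone, since $y_2=-\int_\tau^{\infty}y_2'$.

A vector tangent to $Z$ generates a linearized solution $a\,y'+y_2\,b$, where $a\in\R$ and $b\in\R^d$ is orthogonal to $e_1$ and $e_2$. If this solution and its derivative are fast, the previous paragraph gives $a=0$ and $b=0$. This is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lagrangian}]
The symplectic space $T_{z_0}\Cs/(T_{z_0}\Cs)^\omega$ has dimension $2d-2$. The manifold $Z$ is isotropic, because it lies in $W^u$. By Lemma \ref{coisotropic}, the image of $T_{z_0}Z$ in this quotient is Lagrangian. Choose a Lagrangian complement of it. The preimage of this complement is a Lagrangian subspace $\ell\subset T_{z_0}\Cs$ with $T_{z_0}\Cs=\ell\oplus T_{z_0}Z$.

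A coisotropic submanifold is a linear subspace in suitable Darboux coordinates \cite[\S21.2]{Ho}. Hence there is a Lagrangian submanifold $\Lambda\subset\Cs$ through $z_0$ and tangent to $\ell$. Write it near $z_0$ as the zero set of a submersion
$$
\chi=(H,\Psi,\Theta,\Xi),\qquad\Xi\ \text{with values in}\ \R^{d-1}.
$$
By the choice of $\ell$, the restriction of $\Xi$ to $Z$ is a local diffeomorphism. Extend $\psi$ smoothly from $W^u\cap\{H=0\}$ to $W^u$. Then $\chi_0=(H,\psi,\Theta,\Xi)$ is a chart of $W^u$ centered at $z_0$. By \eqref{sign}, a convex combination of $\chi|_{W^u}$ and $\chi_0$ vanishes only at $z_0$. So $z_0$ is an isolated zero of $\chi|_{W^u}$, of degree $\pm1$. Thus $\Lambda$ crosses $W^u$.
\end{proof}

\section*{\bf Appendix: Connections from Lagrange to Euler equilibria}

We prove Proposition \ref{connection}. Identify the plane with $\mathbb C$. The {\sl shape} of a triangle is
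$$
w=\frac{\vec r_2-\vec r_1}{\vec r_3-\vec r_1}\in\mathbb C\cup\{\infty\}.
$$
The equilateral shapes are $e^{\pm i\pi/3}$, the collinear ones form the circle $\R\cup\{\infty\}$, and the binary collisions are $0$, $1$ and $\infty$. The shape of $E_2$ lies in $(0,1)$. Let $\Sigma$ be the complement of $(0,1)$ in the circle. This closed arc contains the three collisions and the shapes of $E_1$ and $E_3$.

We use the physical variables $x$ and $t$, and McGehee's function $v=r^{1/2}\dot r$, where $r=\|x\|$. Being scale invariant, $v$ is a function on $\M$. At zero energy, the Lagrange--Jacobi identity gives
\begin{equation}\label{eqv}
2U(\tilde x)-v^2=r^3\|\dot{\tilde x}\|^2,\qquad
\dot v=\frac{2U(\tilde x)-v^2}{2r^{3/2}}=\frac12\sqrt{2U(\tilde x)-v^2}\ \|\dot{\tilde x}\| .
\end{equation}
So $v$ is nondecreasing, and it increases whenever the shape moves. Let $v_L>0$ be its value at the Lagrange equilibria. We consider only states of $\M$ with $v>v_L$. By \eqref{eqv}, their future shapes are never equilateral.

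We continue these solutions through binary collisions by Levi-Civita's regularization; $v$ remains continuous. Since $r$ increases, there is no triple collision. By Sundman's theory \cite[Chapter I]{SM}, the binary collisions do not accumulate and the solutions exist for all future time. They depend continuously on the initial state on compact time intervals.

\begin{lem}\label{final}
Either $v\to+\infty$ and the shape tends to a binary collision, or the solution is eventually collision-free and tends to some $E_j$.
\end{lem}

\begin{proof}
If $v\to+\infty$, then $U(\tilde x)\to+\infty$ by \eqref{eqv}, which is the first case. Suppose that $v\to v_\infty<+\infty$. Then $r^{3/2}\sim\frac32v_\infty t$. The first expression of $\dot v$ shows that $2U(\tilde x)\le v_\infty^2+1$ at arbitrarily large times. The second shows that each passage from this level to the level $v_\infty^2+2$ increases $v$ by at least a fixed positive amount. So $U(\tilde x)$ is eventually bounded, and $(y,y')$ eventually stays in a compact set of states. The function $\frac12\|y'\|^2-V(y)$ has derivative $-\frac13\|y'\|^2$. By LaSalle's principle, the orbit tends to one of the five equilibria of $\M$. Since $v>v_L$, it is an Euler equilibrium.
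\end{proof}

Each branch of the unstable manifold of $E_j$ is a collinear motion. Regularized collisions preserve the order of its bodies, and $v>v(E_j)$ along it. Hence $v\to+\infty$ on both branches, by Lemma \ref{final}. We shall also use the following property of a hyperbolic equilibrium with one unstable direction.

\smallskip\noindent{\bf Saddle property.} Fix a point on each local unstable branch, and a neighborhood of each of these two points. A state close enough to the equilibrium either lies on the local stable manifold, or reaches one of the two neighborhoods, staying near the equilibrium in the meantime. The neighborhood it reaches is determined by its side of the stable manifold.

\smallskip
In the universal cover of the sphere minus the two equilateral shapes, $\Sigma$ lifts to disjoint compact arcs $\Sigma_k$, $k\in\mathbb Z$. A generator of the deck group sends $\Sigma_k$ to $\Sigma_{k+1}$. Take a state together with a lift of its shape, and consider its lifted future path of shapes, including the limit at $t=+\infty$. If this path meets one of the arcs, we call {\sl label} of the state the index of the first arc that it meets. Otherwise we say that the state is {\sl trapped}. A trapped solution has no collision and tends to $E_2$.

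\begin{lem}\label{label}
Suppose that a lifted state has label $k$, and that its motion is not a collinear motion with shape in $\Sigma$. Then all nearby lifted states have label $k$.
\end{lem}

\begin{proof}
Assume first that $\Sigma_k$ is reached for the first time at a finite time $t_1$. Nearby paths meet no other arc until slightly after $t_1$, so it suffices to show that they meet $\Sigma_k$ near the time $t_1$.

If there is no collision at $t_1$, the path is transverse to $\Sigma$, and we are done. Indeed, tangency together with zero angular momentum would force all the velocities to lie on the line of the bodies, and the motion would be collinear.

Suppose that $w(t_1)=0$. In Levi-Civita's variables $\vec r_2-\vec r_1=\sigma^2$, and $\sigma$ passes through $0$ with nonzero velocity in the regularized time. Then $w=\nu^2$ with $\nu=\sigma/\sqrt{\vec r_3-\vec r_1}$, and the line $\operatorname{Re}\nu=0$ is mapped into $\Sigma$. It suffices to show that $\nu$ crosses this line transversally. Rotate the plane so that $\vec r_3-\vec r_1>0$ at $t_1$. The angular momentum of the binary vanishes at $t_1$, so $\vec r_3$ and its velocity are both real. If the crossing were not transverse, the velocity of $\sigma$ would be imaginary. The regularized state would then be fixed by the symmetry $(\sigma,\vec r_3)\mapsto(-\bar\sigma,\overline{\vec r_3})$. So the whole motion would be collinear with $w\le0$, which is excluded. The other two collisions are treated in the same way, with $1-w$ or $1/w$ in place of $w$.

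Assume now that $\Sigma_k$ is reached only at $t=+\infty$. Fix a closed topological disc $\mathcal N$ containing $\Sigma$ in its interior, and containing neither the equilateral shapes nor the shape of $E_2$. We claim that there is $t_0$ such that all nearby solutions have their shape in $\mathcal N$ for all $t\ge t_0$.

By \eqref{eqv} there is $v_1$ such that the shape remains in $\mathcal N$ as soon as $v>v_1$. This proves the claim when $v\to+\infty$. Otherwise the solution tends to $E_1$ or $E_3$. The two unstable branches of this equilibrium keep their shape in $\Sigma$ and reach $\{v>v_1\}$. So the solutions which start close to a given point of either branch keep their shape in $\mathcal N$ forever. The claim now follows from the saddle property.

Nearby paths meet no arc before $t_0$. Afterwards they stay in the lift of $\mathcal N$ which contains $\Sigma_k$. By Lemma \ref{final} their limits belong to $\Sigma_k$, so their label is $k$.
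\end{proof}

\begin{proof}[Proof of Proposition \ref{connection}]
The local unstable manifold of a Lagrange equilibrium of $\M$ is analytic. By \eqref{exponents}, it projects diffeomorphically onto a neighborhood of the equilateral shape. Choose in it a small analytic loop $m_*(\psi)$ of period $2\pi$, transverse to the flow, whose shape turns once around the equilateral one. On this loop $v>v_L$, and no motion is collinear. Lift the shapes continuously for $\psi\in\R$, and let $\mathcal T$ be the set of trapped parameters. By Lemma \ref{label}, $\mathcal T$ is closed and the label is locally constant on its complement. The label changes by $\pm1$ when $\psi$ increases by $2\pi$.

Let $\psi_0\in\mathcal T$, and let $\Psi_0=0$ be a regular analytic equation of $W^s_\loc(E_2)$. For a large $\tau$, the function
$$
\beta(\psi)=\Psi_0\bigl(\Phi_\tau(m_*(\psi))\bigr)
$$
is analytic near $\psi_0$, and its zeros are trapped. Lift the two unstable branches of $E_2$ from the limit point of the lifted path of $\psi_0$. They are not trapped, because $v\to+\infty$ on them. They are collinear with body $2$ in the middle, so Lemma \ref{label} applies to them. By the saddle property, if $\psi$ is close to $\psi_0$ and $\beta(\psi)\ne0$, then $\psi$ is not trapped and its label depends only on the sign of $\beta(\psi)$.

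Thus the closed set $\mathcal T$ is locally the zero set of an analytic function. So it is discrete or equal to $\R$. In the second case, the limit of the lifted path would be locally constant in $\psi$, hence constant. This is impossible, since adding $2\pi$ to $\psi$ moves it by a deck transformation. So $\mathcal T$ is discrete.

If $\beta$ changed sign at no point of $\mathcal T$, the label would be constant on $\R\setminus\mathcal T$, which is again impossible. Hence $\beta$ has an isolated zero $\psi_0\in\mathcal T$ at which it changes sign. For large $\tau$ and small $\psi$, the arc $m(\psi)=\Phi_\tau(m_*(\psi_0+\psi))$ has the required properties.
\end{proof}

\end{document}
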